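\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newcommand{\pg}{\par\medskip\noindent\refstepcounter{Proposition}\textbf{\theProposition.}\ }

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\RC}{\mathsf{RC}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}

\title{When is $\cO_X\otimes^{L}_{\cO_S}\cO_X$ formal?}
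\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\hookrightarrow S$ be a regular embedding in characteristic zero.
Arinkin and C\u{a}ld\u{a}raru showed that its derived self-intersection is
formal over $X$ exactly when one class $\alpha$ vanishes. We prove an HKR
theorem over $S$ which needs only the trace-free part of $\alpha$ to vanish.
It applies to all embeddings of codimension two and to all corank one
degeneracy loci of the expected codimension. The isomorphism is given by
Rankin--Cohen brackets. The condition is also necessary for an HKR
isomorphism, apart from one further case in codimension three which we
determine. A multiplicative isomorphism exists only when $\alpha=0$. Finally,
the even differentials of the Tor spectral sequence always vanish, while each
odd one is the only nonzero differential for some embedding of smooth
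projective varieties.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\pg Let $i:X\hookrightarrow S$ be a regular closed embedding of codimension
$c$ over a field $k$ of characteristic zero, with normal bundle $N$. The
structure complex of the derived self-intersection $X\times^R_SX$ can be
viewed on $X$ or on $S$:
\[
\sM=i^*i_*\cO_X\in\sD(X),\qquad
\sA=i_*\cO_X\otimes^L_{\cO_S}i_*\cO_X\cong i_*\sM\in\sD(S).
\]
In both cases the cohomology sheaf in degree $-q$ is $\wedge^qN^\vee$. An HKR
theorem asserts that the complex is formal, that is, isomorphic to
$\Sym(N^\vee[1])=\bigoplus_q\wedge^qN^\vee[q]$. The classical case is the
diagonal of a smooth variety.

\pg Whether such a theorem holds depends on the base. Two bases have been
studied in detail for smooth $X$ and $S$. A retraction of the first order
neighborhood $X^{(1)}$ onto $X$ gives an HKR isomorphism over $X\times X$
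\cite{AC,ACH,G}, and Huang \cite{H} studied its dependence on the retraction
over each of the bases $X\times X$ and $X$. Over $X$, Arinkin and
C\u{a}ld\u{a}raru \cite{AC} proved that $\sM$ is formal if and only if $N$
extends to $X^{(1)}$. The obstruction is the class
\[
\alpha:N^\vee\longrightarrow\wedge^2N^\vee[2]
\]
which glues $\cH^{-1}(\sM)$ to $\cH^{-2}(\sM)$.

Formality over $S$ is a weaker property. It already suffices to compute the
cohomology of $\sA\otimes F$ for every perfect complex $F$ on $S$. We show
that it holds for many embeddings with $\alpha\neq0$.

\begin{Definition}
The class $\alpha$ is \emph{projective} if $\alpha=\beta\wedge\id_{N^\vee}$
for some $\beta\in H^2(X,N^\vee)$.
\end{Definition}

For $c\geq2$ the bundle $N\otimes\wedge^2N^\vee$ is the direct sum of $N^\vee$
and a trace-free part. Thus $\alpha$ is projective if and only if its
trace-free component $\alpha_0$ vanishes. This is automatic for $c\leq2$.

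\pg We must say which isomorphisms over $S$ deserve the name HKR. A map
$B:\sA\to i_*\wedge^qN^\vee[q]$ is adjoint to a map
$\sM\otimes\sM\to\wedge^qN^\vee[q]$. On $\cH^{-q}$ the latter gives maps of
vector bundles
\[
\sigma_{a,b}:\wedge^aN^\vee\otimes\wedge^bN^\vee\longrightarrow
\wedge^qN^\vee,\qquad a+b=q,
\]
which we call the \emph{symbols} of $B$. The only such maps defined uniformly
for all vector bundles are the multiples of the wedge product.

\begin{Definition}
An \emph{HKR isomorphism over $S$} is an isomorphism
$\sA\cong i_*\Sym(N^\vee[1])$ in $\sD(S)$ such that every symbol of every
component is the wedge product times a constant $\gamma_{a,b}\in k$.
\end{Definition}

\pg\textbf{Theorem A.} {\em An HKR isomorphism over $S$ exists if and only if
one of the following holds.
\begin{enumerate}
\item[(a)] The class $\alpha$ is projective.
\item[(b)] The codimension is three and $\det N$ extends to a line bundle on
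$X^{(1)}$.
\end{enumerate}
Suppose in addition that
\begin{equation}\tag{$*$}
\Hom_X(N^\vee\otimes\wedge^2N^\vee,\wedge^3N^\vee)
\text{ is spanned over $k$ by the wedge product.}
\end{equation}
Then $\sA$ is formal in $\sD(S)$ if and only if (a) or (b) holds.}

\medskip
The standard examples with $\alpha=0$ are zero loci of regular sections. For
projective $\alpha$ this role is played by degeneracy loci.

\begin{Corollary}\label{cor:det}
There is an isomorphism
$\cO_X\otimes^L_{\cO_S}\cO_X\cong\bigoplus_q\wedge^qN^\vee[q]$ in $\sD(S)$ in
each of the following cases.
\begin{enumerate}
\item The codimension is at most two.
\item There is a map of vector bundles $F_1\to F_0$ on $S$, with
$\rk F_1-\rk F_0=c-1$, whose cokernel is a line bundle on $X$.
\end{enumerate}
\end{Corollary}

The second case covers every degeneracy locus of the expected codimension on
which the rank drops by exactly one. An example is the Segre embedding
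$\PP^1\times\PP^c\subset\PP^{2c+1}$, which is not formal over $X$ for any
$c\geq2$. In such examples the isomorphism cannot respect products.

\pg\textbf{Theorem B.} {\em The algebra objects $\sA$ and
$i_*\Sym(N^\vee[1])$ of $\sD(S)$ are isomorphic if and only if $\alpha=0$.}

\medskip
The weakest form of an HKR theorem is the degeneration of the spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,-q}=H^p(X,\wedge^qN^\vee)\ \Longrightarrow\ H^{p-q}(S,\sA).
\end{equation}
It follows from (a) or (b). In general it fails, and no fixed number of pages
decides it.

\pg\textbf{Theorem C.} {\em The differential $d_r$ of \eqref{eq:ss} vanishes
for every even $r$. For every odd $r\geq3$ there is an embedding of smooth
projective varieties for which $d_r$ is the only nonzero differential.}

\medskip
The first assertion is an immediate consequence of the well-known action of
the transposition on $\sA$; compare \cite{Ko}. The new part is the second. In
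our examples the coefficient of $d_r$ is the Bernoulli number of index $r-1$.

\pg The proof of Theorem A treats $X\to S$ as a family of purely odd
manifolds, in the spirit of \cite{Ka,CCT}. We use a multiplicative form of the
twisted Koszul resolutions of Toledo and Tong \cite{TT}. The class $\alpha$
becomes the obstruction to an affine connection compatible with the
differential, as in \cite{MSX}, and $\alpha_0$ becomes the obstruction to a
projective connection. That a projective connection suffices to split
filtrations by order of derivatives is the idea of projectively equivariant
quantization, due to Lecomte and Ovsienko \cite{LO} and Bordemann \cite{B}; see
\cite{LR} for supermanifolds. The recursion defining our brackets is Zagier's
\cite{Z}. Proposition~\ref{prop:ricci} is a graded version of the classical
formula for the change of the Ricci tensor under a projective change of
connection.

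\pg Two questions are left open. Hypothesis $(*)$ cannot be dropped from the
last assertion of Theorem A (Paragraph~\ref{par:examples}), and without it we
have no criterion for formality by an isomorphism with arbitrary symbols. We
also have no necessary and sufficient condition for \eqref{eq:ss} to
degenerate.

\pg\textbf{Plan of the paper.} Section 2 collects the properties of $\alpha$
and computes it for degeneracy loci. Section 3 builds a dg model of the
embedding and a projective connection on it. Theorem A is proved in Section 4,
and Theorems B and C in Section 5.

\pg\textbf{Conventions.} Schemes are quasi-projective over $k$ and need not be
smooth. Functors between derived categories are derived. Graded objects obey
the Koszul sign rule. The ideal of $X$ in $S$ is $I$.

\section{The background on the class $\alpha$}

The material up to Proposition~\ref{prop:alpha} is standard or close to
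\cite{AC}. We include the arguments in the form we need.

\pg\label{par:tor} Locally $\cO_X$ is resolved by a Koszul algebra on
generators $\xi_1,\dots,\xi_c$. The cohomology of $\sA$ is the exterior
algebra on the cycles $\xi_j\otimes1-1\otimes\xi_j$, and this is how we
identify it with $\wedge^\bullet N^\vee$. The unit
$\sA\to i_*i^*\sA=i_*(\sM\otimes\sM)$ therefore induces on cohomology the
algebra map sending $\xi\in N^\vee$ to $\xi\otimes1-1\otimes\xi$. It follows
that a map $B:\sA\to i_*\wedge^qN^\vee[q]$ with symbols
$\gamma_{a,b}\cdot\wedge$ acts on $\cH^{-q}$ by the scalar
\begin{equation}\label{eq:scalar}
\sum_{a+b=q}(-1)^b\binom qb\gamma_{a,b}.
\end{equation}

\pg\label{par:kappa} For $C\in\sD(X)$, the truncation triangles give maps
\[
\kappa_q(C):\cH^{-q}(C)\longrightarrow\cH^{-q-1}(C)[2],
\]
natural in $C$. By definition $\alpha=\kappa_1(\sM)$. The unit of $\sM$ gives
$\sM=\cO_X\oplus\tau_{\leq-1}\sM$, so $\kappa_0(\sM)=0$.

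Here is a way to compute $\kappa$. By \cite{J}, every quasi-projective scheme
carries a torsor under a vector bundle whose total space is affine. Let
$\pi:J_X\to X$ be such a torsor, and put
$R_X=\pi_*\Omega^\bullet_{J_X/X}$. It resolves $\cO_X$ by the Poincar\'e
lemma. Let $C$ be a bounded complex of vector bundles with locally free
cohomology. Since $J_X$ is affine, $\pi^*C$ contracts onto its cohomology. The
perturbation lemma gives an $R_X$-linear homotopy equivalence between
$R_X\otimes C$ and a complex
\[
\bigl(R_X\otimes\cH^\bullet(C),\ d+D_2+D_3+\cdots\bigr),
\]
where $D_j$ is $R_X$-linear and raises the degree of forms by $j$. In any
complex of this shape, the terms involving $\cH^{-q}$ with $q\geq q_0$ form a
subcomplex representing $\tau_{\leq-q_0}$. Hence $D_2$ represents $\kappa$, and
we fix signs in this way. Taking tensor products over $R_X$ gives the Leibniz
rule
\begin{equation}\label{eq:leibniz}
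\kappa(C\otimes C')=\kappa(C)\otimes1+1\otimes\kappa(C')
\end{equation}
for two such complexes.

\pg For a vector bundle $F$ on $X$ put
\[
a_F=\kappa_0(i^*i_*F):F\longrightarrow N^\vee\otimes F[2].
\]
Let $\mu:X\hookrightarrow X^{(1)}$ be the inclusion. The natural map
\begin{equation}\label{eq:mu}
i^*i_*F\longrightarrow\mu^*\mu_*F
\end{equation}
is an isomorphism on $\cH^0$ and $\cH^{-1}$. On $\cH^{-2}$ it is the
antisymmetrization
$\wedge^2N^\vee\otimes F\to N^\vee\otimes N^\vee\otimes F$, up to sign. This is
a local statement, and it follows by writing the Koszul relations among
generators of $I$ as relations among generators of $I/I^2$. The class $a_F$ is
the obstruction to extending $F$ to a vector bundle on $X^{(1)}$; see \cite{AC}
and \cite[IV.3.1]{I}.

\begin{Proposition}\label{prop:alpha}
\begin{enumerate}
\item Regard $\alpha$ as a map $N^\vee\to N^\vee\otimes N^\vee[2]$ by
antisymmetrization. For every endomorphism $\lambda$ of $N^\vee$,
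\[
(\lambda\otimes1)\alpha=\alpha\lambda=(1\otimes\lambda)\alpha.
\]
\item If $F$ extends to $X^{(1)}$, then $\tau_{\geq-2}\,i^*i_*F\to F$ has a
section.
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $i^*I[1]=\tau_{\leq-1}\sM$. The map $i^*I\to i^*i_*N^\vee$ is the
identity on $\cH^0$. By the same local calculation as above, it is the
antisymmetrization on $\cH^{-1}$ up to sign. So $a_{N^\vee}=\pm\alpha$.
Naturality of $a_F$ in $F$ gives $\alpha\lambda=(1\otimes\lambda)\alpha$, and
skew-symmetry gives the other equality.

An extension $\widetilde F\to\mu_*F$ pulls back to a section
$s:F\to\mu^*\mu_*F$. By \eqref{eq:mu}, $s$ gives a section
$F\to\tau_{\geq-1}i^*i_*F$. The obstruction to lifting it to
$\tau_{\geq-2}i^*i_*F$ lies in $\Ext^3(F,\wedge^2N^\vee\otimes F)$. Its image
in $\Ext^3(F,N^\vee\otimes N^\vee\otimes F)$ vanishes because $s$ exists.
Antisymmetrization is split injective, so the obstruction vanishes.
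\end{proof}

\begin{Proposition}\label{prop:det}
Let $F_1\to F_0$ be as in Corollary~\ref{cor:det}, with cokernel $i_*L$. Then
$\alpha=\pm a_L\wedge\id$. In particular $\alpha$ is projective.
\end{Proposition}

\begin{proof}
Locally $F_\bullet=[F_1\to F_0]$ is the direct sum of an acyclic complex and a
complex $\cO_S^c\to\cO_S$ given by generators of $I$. Hence
$i^*F_\bullet\to i^*i_*L$ is an isomorphism on $\cH^0$ and $\cH^{-1}$. Since
$\cH^{-2}(i^*F_\bullet)=0$, naturality gives $\kappa_1(i^*i_*L)=0$. Apply
\eqref{eq:leibniz} and naturality to the action map
$\sM\otimes i^*i_*L\to i^*i_*L$. On $N^\vee\otimes L$ we find
$\kappa_1(i^*i_*L)=\alpha\pm a_L\wedge\id$.
\end{proof}

\pg\label{par:examples} The Segre variety $\PP^1\times\PP^c\subset\PP^{2c+1}$
is the degeneracy locus of the generic matrix $\cO(-1)^{c+1}\to\cO^2$. Here
$a_L=\kappa_0(i^*F_\bullet)$ is the Yoneda product of the twisted Euler
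sequences of the two factors. It generates
\[
H^2(X,N^\vee)=H^1(\PP^1,\Omega^1)\otimes H^1(\PP^c,\Omega^1).
\]
For $c\geq2$ the map $\beta\mapsto\beta\wedge\id$ is injective, so
$\alpha\neq0$.

Now take the product of two such embeddings, with normal bundle
$N_1\oplus N_2$. Its complex $\sA$ is formal by Theorem A and the K\"unneth
formula. Its class $\alpha$ is nonzero and has no component in
$N_1^\vee\otimes N_2^\vee$. If $\alpha=\beta\wedge\id$, the vanishing of these
components forces $\beta=0$, a contradiction. So $\alpha$ is not projective,
and the last assertion of Theorem A fails without $(*)$.

\section{Projective connections on a Koszul model}

\pg Choose a torsor under a vector bundle over $S$ with affine total space,
and let $J_X$ be its restriction to $X$. A finite projective module over a
quotient ring lifts after an \'etale extension which does not change the
quotient \cite[Tag 07M5]{St}. We thus obtain an affine scheme $J$, a smooth map
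$\pi:J\to S$ with $\pi^{-1}(X)=J_X$, and a rank $c$ vector bundle $Q$ on $J$
with $Q|_{J_X}=\pi^*N^\vee$.

Lift this identification to a map $s:Q\to I\cO_J$. After inverting a function
congruent to $1$ modulo $I\cO_J$, the map $s$ is surjective. Its Koszul
complex then resolves $\cO_{J_X}$.

The map $\pi$ is flat and affine, and we omit $\pi_*$ from the notation. Put
\[
R=\Omega^\bullet_{J/S},\qquad R_X=R/IR,\qquad
K=R\otimes_{\cO_J}\Sym(Q[1]).
\]

\begin{Proposition}\label{prop:model}
There is a derivation $D=D_0+D_1+\cdots$ of $K$ of degree one such that
$D^2=0$, $D|_R=d$, $D_0|_Q=s$ and $D_j(Q)\subset R^j\otimes\wedge^jQ$.
\end{Proposition}

\begin{proof}
Let $D_0$ be the $R$-linear Koszul differential. A connection on $Q$ relative
to $S$ defines a derivation $D_1$ extending $d$. The commutator $[D_0,D_1]$ is
$R$-linear. It maps $Q$ into $IR^1=D_0(R^1\otimes Q)$, because $d$ is
$\cO_S$-linear. As $Q$ is projective, we can change the connection so that
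$[D_0,D_1]=0$.

Let $j\geq1$, and suppose that $(D_0+\cdots+D_j)^2$ raises the degree of forms
by at least $j+1$. Its component $\omega$ raising it by exactly $j+1$ is an
$R$-linear derivation commuting with $D_0$. So $\omega$ maps $Q$ to
$D_0$-cycles in $R^{j+1}\otimes\wedge^jQ$. These are boundaries. By
projectivity there is an $R$-linear derivation $D_{j+1}$ with
$[D_0,D_{j+1}]=-\omega$. The process stops since $Q$ has finite rank.
\end{proof}

\pg\label{par:qis} Setting $Q=0$ and $I=0$ defines a map of dg algebras
$K\to R_X$. Filter both sides by the degree of forms. The graded pieces of the
map are Koszul resolutions, so it is a quasi-isomorphism. Thus $K$ is a bounded
complex of flat $\cO_S$-modules representing $i_*\cO_X$.

Consequently $\sM$ is represented by $K/IK$. The identity $[D_0,D_1]=0$ shows
that $D_1$ reduces to the de Rham differential on
$R_X\otimes\wedge^\bullet N^\vee$. So $K/IK$ has the shape described in
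Paragraph~\ref{par:kappa}, and $D_2|_Q$ represents $\alpha$.

The same filtration shows that $K\otimes_RK\to R_X\otimes_RK=K/IK$ is a
quasi-isomorphism. The multiplication $R_X\otimes_{\cO_S}K\to K/IK$ is also
one, being left inverse to the quasi-isomorphism induced by $\cO_X\to R_X$.
Hence $K\otimes_{\cO_S}K\to K\otimes_RK$ is a quasi-isomorphism, and the dg
algebra $K\otimes_RK$ represents $\sA$.

\pg\label{par:P} Let $\delta:K\to\Omega^1_{K/R}$ be the universal derivation,
taken to have degree zero. The module $\Omega^1_{K/R}=K\otimes Q[1]$ is
generated by the elements $\delta e$ for $e\in Q$. Put
\[
P=\Sym_K\Omega^1_{K/R}=\bigoplus_{q=0}^cP_q,\qquad
\cT=\mathcal Hom_K(P_1,P_2).
\]
The differential $D$ extends uniquely to a derivation of $P$ with
$D\delta=\delta D$ on $K$. Filtering by the degree of forms again, we see that
the reductions along $K\to R_X$,
\begin{equation}\label{eq:red}
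P_q\longrightarrow R_X\otimes\wedge^qN^\vee[q],\qquad
\cT\longrightarrow R_X\otimes N\otimes\wedge^2N^\vee[1],
\end{equation}
are quasi-isomorphisms. Since $J$ is affine, global sections of these complexes
compute their hypercohomology.

Let $\sE$ be the derivation of $P$ acting on $P_q$ by $q$. It commutes with
$D$. A derivation $w$ has \emph{weight} $m$ if $[\sE,w]=mw$. We identify $\cT$
with the $K$-linear derivations of weight one.

\begin{Definition}
A \emph{spray} is an $R$-linear derivation $G$ of $P$, of degree zero and
weight one, with $G|_K=\delta$.
\end{Definition}

A spray is the algebraic form of the geodesic flow of a torsion-free
connection. Adding a multiple of $\sE$ changes only the parametrization of the
geodesics. The next result therefore produces a projective connection preserved
by $D$.

\begin{Proposition}\label{prop:spray}
If $\alpha$ is projective, there are a spray $G$ and a global section
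$\upsilon$ of $P_1$ of degree one with
\[
[D,G]=\upsilon\sE.
\]
If $\alpha=0$, one can take $\upsilon=0$.
\end{Proposition}

\begin{proof}
Let $G_0$ be the spray with $G_0(\delta e)=0$ for $e\in Q$. The derivation
$[D,G_0]$ vanishes on $K$, so it is a cocycle of degree one in $\cT$. We have
\[
[D,G_0](\delta e)=-G_0\delta(De)=-G_0^2(De).
\]
Under the reduction \eqref{eq:red}, only the term $D_2e$ of $De$ contributes,
and $G_0^2(e_1e_2)=2\,\delta e_1\,\delta e_2$. So $[D,G_0]$ represents
$-2\alpha$.

If $\alpha$ is projective, there is therefore a global cocycle $\upsilon$ in
$P_1$ such that $\upsilon\sE$ has the same class. If $\alpha=0$, take
$\upsilon=0$. Write $[D,G_0]-\upsilon\sE=[D,\Gamma]$ with $\Gamma$ a global
section of $\cT$ of degree zero, and put $G=G_0-\Gamma$.
\end{proof}

In Section 4 the element $G\upsilon$ will appear as a possible second
obstruction. It is always a boundary, and the Ricci curvature of the spray is a
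primitive.

\begin{Proposition}\label{prop:ricci}
For $G$ and $\upsilon$ as above, there is a global section $\Phi$ of $P_2$ of
degree zero with $D\Phi=G\upsilon$.
\end{Proposition}

\begin{proof}
Let $\cV$ be the $P$-module of $K$-linear derivations of $P$. It is locally
free on $c$ odd generators of weight $-1$. For an $R$-linear derivation $w$ of
$P$, define $j(w)\in\cV$ by $j(w)(\delta f)=w(f)$ for $f\in K$. The map $j$ is
$P$-linear, has kernel $\cV$, and commutes with $[D,-]$. Write $\sL=[G,-]$.
Then
\[
j(G)=\sE,\qquad \sL\sE=-G,\qquad \sL G=0,\qquad j(\sL u)=-u\quad(u\in\cV).
\]
For $u\in\cV$ put
\[
\nabla u=-\tfrac12\,j(\sL^2u),\qquad
\rho(u)=\sL^2u-2\sL\nabla u+\nabla^2u.
\]
The formulas above give $\nabla\sE=0$ and $\nabla(fu)=G(f)u+f\nabla u$ for
$f\in P$. They also give $j\rho(u)=0$ and $\rho(fu)=f\rho(u)$. So $\rho$ is a
$P$-linear endomorphism of $\cV$ which raises weights by two. Its supertrace
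$\str\rho$ is a global section of $P_2$ of degree zero.

To compute $D(\str\rho)$, adjoin a constant $\epsilon$ of degree $-1$ and
replace $D$ and $\upsilon$ by $\epsilon D$ and $\epsilon\upsilon$. Both are now
even, so no signs occur. Denote by a dot the commutator of an operator with
$[D,-]$. For $w$ of weight $m$ we have
\[
\dot\sL w=[\upsilon\sE,w]=m\upsilon w-w(\upsilon)\sE.
\]
Let $u\in\cV$ have weight $-1$, and put
\[
h=G\upsilon,\qquad p=u(\upsilon),\qquad p'=(\nabla u)(\upsilon).
\]
Then $(\sL u)(\upsilon)=Gp-u(h)$ and $\dot\sL u=-\upsilon u-p\sE$. Hence
\[
(\sL^2)^{\textstyle\cdot}\,u
=-hu-\upsilon\sL u+pG+\bigl(u(h)-2Gp\bigr)\sE.
\]
Applying $-\frac12j$ gives $\dot\nabla u=-\frac12(\upsilon u+p\sE)$. Since
$\dot\nabla(fu)=\upsilon\sE(f)u+f\dot\nabla u$, it follows that
$\dot\nabla w=\frac12(\upsilon w-w(\upsilon)\sE)$ for $w\in\cV$ of weight zero.
Therefore
\begin{align*}
(\sL\nabla)^{\textstyle\cdot}\,u
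&=-\tfrac12\bigl(hu+\upsilon\sL u-pG\bigr)-\bigl(p'+\tfrac12Gp\bigr)\sE,\\
(\nabla^2)^{\textstyle\cdot}\,u
&=-\tfrac12hu-\tfrac12\bigl(p'+Gp\bigr)\sE.
\end{align*}
Combining the three expressions, we obtain
\[
\dot\rho(u)=-\tfrac12hu+\ell(u)\sE,\qquad
\ell(u)=u(h)+\tfrac32\bigl((\nabla u)(\upsilon)-G(u(\upsilon))\bigr).
\]
The formula for $\ell$ defines a $P$-linear map on all of $\cV$, so this
identity holds for every $u\in\cV$. The identity of $\cV$ has supertrace $-c$.
The map $u\mapsto\ell(u)\sE$ has supertrace $\ell(\sE)=2h-\frac32h=\frac12h$.
Thus
\[
D(\str\rho)=\str\dot\rho=\tfrac{c+1}2\,G\upsilon.
\]
Cancel $\epsilon$ and take $\Phi=\frac2{c+1}\str\rho$.
\end{proof}

\section{Proof of Theorem A}

\pg Assume that $\alpha$ is projective, and choose $G$, $\upsilon$ and $\Phi$
as in Section 3. Define $R$-linear maps $T_r:K\to P_r$ of degree zero by
\[
T_0=\id,\qquad T_1=\delta,\qquad
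T_{r+1}=GT_r-\binom r2\Phi\,T_{r-1}.
\]
Define $R$-linear maps $\RC_q:K\otimes_RK\to P_q$ by $\RC_0(f\otimes g)=fg$,
$\RC_1(f\otimes g)=(\delta f)g$, and
\begin{equation}\label{eq:RC}
\RC_q(f\otimes g)=\sum_{\substack{a+b=q\\ a,b\geq1}}(-1)^b\,
\frac{T_af}{a!\,(a-1)!}\cdot\frac{T_bg}{b!\,(b-1)!}\qquad(q\geq2).
\end{equation}
For $q\geq2$ these are, up to constants, the Rankin--Cohen brackets of two
forms of weight zero \cite{Z}.

\begin{Proposition}\label{prop:RC}
Each $\RC_q$ is a map of complexes. The resulting map
$\sA\to i_*\wedge^qN^\vee[q]$ is an isomorphism on $\cH^{-q}$, and its symbols
are constant multiples of the wedge product.
\end{Proposition}

\begin{proof}
We first show that
\[
[D,T_r]=\binom r2\upsilon\,T_{r-1}.
\]
This holds for $r=0,1$, where both sides vanish. Assume it up to $r\geq1$, and
set $T_{-1}=0$. Using $[D,G]=\upsilon\sE$ we find
\[
[D,T_{r+1}]=r\upsilon T_r+\binom r2(G\upsilon-D\Phi)T_{r-1}
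+\binom r2\upsilon\Bigl(GT_{r-1}-\binom{r-1}2\Phi T_{r-2}\Bigr).
\]
The middle term vanishes by Proposition~\ref{prop:ricci}, and the last bracket
is $T_r$. The sum is $\binom{r+1}2\upsilon T_r$, as claimed.

Put $T'_r=T_r/(r!\,(r-1)!)$ for $r\geq1$, and $T'_0=0$. Then
$[D,T'_r]=\frac12\upsilon T'_{r-1}$ for $r\geq1$. For $q\geq2$, each product
$\frac12\upsilon\,T'_af\cdot T'_bg$ with $a+b=q-1$ and $a,b\geq1$ occurs twice
in $[D,\RC_q](f\otimes g)$, with opposite signs. So $\RC_q$ is a map of
complexes. This is clear for $q=0,1$. By Paragraphs~\ref{par:qis} and
\ref{par:P}, we obtain maps $\sA\to i_*\wedge^qN^\vee[q]$ in $\sD(S)$.

The adjoint map is obtained by reducing $\RC_q$ modulo $I$ and composing with
\eqref{eq:red}. For degree reasons it kills $\wedge^aQ\otimes\wedge^bQ$ when
$a+b>q$. Its symbols are therefore its restrictions to these spaces for
$a+b=q$.

Let $f\in\wedge^aQ$, with image $\bar f$ in $\pi^*\wedge^aN^\vee$. The operator
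$T_r$ is $G^r$ plus terms involving fewer applications of $G$. Hence the
reduction of $T_rf$ is zero for $r<a$, and is $a!\,\bar f$ for $r=a$. Only one
term of \eqref{eq:RC} survives. For $q\geq2$ we get
\[
\gamma_{a,b}=\frac{(-1)^b}{(a-1)!\,(b-1)!}\quad(a,b\geq1),\qquad
\gamma_{q,0}=\gamma_{0,q}=0.
\]
For $q\leq1$ we get $\gamma_{0,0}=\gamma_{1,0}=1$ and $\gamma_{0,1}=0$. In
every case \eqref{eq:scalar} is a positive rational number.
\end{proof}

\begin{proof}[Proof of Theorem A]
If (a) holds, $\bigoplus_q\RC_q$ is an HKR isomorphism over $S$ by
Proposition~\ref{prop:RC}.

Suppose (b) holds. The maps $\RC_0$, $\RC_1$ and
$\RC_2(f\otimes g)=-\delta f\,\delta g$ involve only $\delta$. They exist for
every embedding and have the properties stated in Proposition~\ref{prop:RC}. It
remains to supply the component with $q=3$. The dual of the perfect complex
$i_*\cO_X$ is $i_*\det N[-c]$, so for $c=3$
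\begin{equation}\label{eq:dual}
\sM^\vee\cong i^*i_*\det N[-3].
\end{equation}
By Proposition~\ref{prop:alpha}(2), the map
$\tau_{\geq-2}\,i^*i_*\det N\to\det N$ has a section. Its dual is a retraction
$\tau_{\leq-1}\sM\to\wedge^3N^\vee[3]$. As $\tau_{\leq-1}\sM$ is a direct
summand of $\sM$, we obtain a map $\sM\to\wedge^3N^\vee[3]$ which is the
identity on $\cH^{-3}$. Tensor it with the augmentation $\sM\to\cO_X$. The
adjoint map on $\sA$ has $\gamma_{3,0}=1$ and all other symbols zero. By
\eqref{eq:scalar} it is an isomorphism on $\cH^{-3}$.

For the converse we may assume $c\geq3$. Let
$B:\sA\to i_*\wedge^3N^\vee[3]$ be an isomorphism on $\cH^{-3}$, with symbols
$\gamma_{a,b}\cdot\wedge$. By \eqref{eq:scalar},
\begin{equation}\label{eq:norm}
\gamma_{3,0}-3\gamma_{2,1}+3\gamma_{1,2}-\gamma_{0,3}\neq0.
\end{equation}
Define two classes $u^\pm:N^\vee\otimes N^\vee\to\wedge^3N^\vee[2]$ by
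\[
u^\pm(\xi,\zeta)=\alpha(\xi)\wedge\zeta\pm\alpha(\zeta)\wedge\xi.
\]
The Leibniz rule \eqref{eq:leibniz}, applied to the product of $\sM$, gives
$\kappa_2(\sM)(\xi\wedge\zeta)=u^-(\xi,\zeta)$.

The adjoint of $B$ maps $\sM\otimes\sM$ to a complex with one cohomology sheaf.
By naturality, its effect on $\cH^{-3}$ composed with
$\kappa_2(\sM\otimes\sM)$ is zero. On the three summands of
$\cH^{-2}(\sM\otimes\sM)$ this says
\[
\gamma_{3,0}\,u^-=0,\qquad \gamma_{0,3}\,u^-=0,\qquad
\gamma_{2,1}\,\alpha(\xi)\wedge\zeta-\gamma_{1,2}\,\alpha(\zeta)\wedge\xi=0.
\]
Symmetrizing the last equation gives $(\gamma_{2,1}-\gamma_{1,2})u^+=0$. If
both $u^+$ and $u^-$ were nonzero, these equations would contradict
\eqref{eq:norm}. So one of them vanishes.

The assignments $\alpha\mapsto u^\pm$ come from maps of representations of
$GL_c$ defined on $\Hom(k^c,\wedge^2k^c)$. This representation is the sum of
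two non-isomorphic irreducible ones, namely $k^c$ and the trace-free part.
Consider the trace-free element sending $e_1$ to $e_2\wedge e_3$ and the other
basis vectors to zero. For this element $u^+(e_1,e_1)\neq0$, and
$u^-(e_1,e_4)\neq0$ if $c\geq4$. By complete reducibility, there is an
equivariant linear map which recovers $\alpha_0$ from $u^+$. If $c\geq4$ there
is also one which recovers it from $u^-$.

Thus (a) holds unless $c=3$ and $u^-=0$. In that case $\kappa_2(\sM)=0$. By
\eqref{eq:dual} this class is dual to $a_{\det N}$, so (b) holds.

Finally assume $(*)$. Since $\wedge^3N^\vee$ is a direct summand of
$N^\vee\otimes\wedge^2N^\vee$, all four symbols of any map
$\sA\to i_*\wedge^3N^\vee[3]$ are constant multiples of the wedge product. The
argument just given used only this component, so it applies to any formality
isomorphism.
\end{proof}

Corollary~\ref{cor:det} follows from Theorem A and
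Proposition~\ref{prop:det}.

\section{Proof of Theorem B and Theorem C}

\begin{proof}[Proof of Theorem B]
For smooth $X$ and $S$, sufficiency is the theorem of \cite{AC}. In general,
if $\alpha=0$, choose a spray with $[D,G]=0$. Then
$f\otimes g\mapsto e^G(f)\,g$ is a map of dg algebras $K\otimes_RK\to P$. Its
symbols are $\gamma_{q,0}=1$ and zero otherwise. It is a quasi-isomorphism by
\eqref{eq:scalar}.

Conversely, let $\theta:\sA\to i_*\Sym(N^\vee[1])$ be an isomorphism of
algebras. Its adjoint is a map of algebras
$\sM\otimes\sM\to\Sym(N^\vee[1])$. Restrict it to the two factors, and let
$\lambda$ and $\lambda'$ be the induced endomorphisms of $\cH^{-1}=N^\vee$. By
Paragraph~\ref{par:tor}, $\lambda-\lambda'=\cH^{-1}(\theta)$ is invertible.

On $\cH^{-2}$ the two restrictions act by $\wedge^2\lambda$ and
$\wedge^2\lambda'$. Their target is formal, so naturality of $\kappa_1$ gives
\[
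(\lambda\otimes\lambda)\alpha=(\lambda'\otimes\lambda')\alpha=0.
\]
Put $x=\lambda\otimes1$ and $y=1\otimes\lambda'$. By
Proposition~\ref{prop:alpha}(1), these equations read $x^2\alpha=y^2\alpha=0$.
Since $x$ and $y$ commute, $(x-y)^3\alpha=0$. The same proposition gives
$(x-y)^3\alpha=\alpha(\lambda-\lambda')^3$. Hence $\alpha=0$.
\end{proof}

\pg We now construct the examples for Theorem C. Fix $m\geq2$. Let
$V=U\oplus W$, where $U$ has basis $e_0,\dots,e_{m-1}$ and $W$ has basis
$f_1,\dots,f_m$. Define a nilpotent endomorphism $x$ of $V$ by
\[
xe_0=e_1,\qquad xe_j=f_j,\qquad xf_j=f_{j+1}\quad(1\leq j<m),\qquad xf_m=0.
\]
Let $M(t):U\to W$ be the component of $e^{tx}$. It is divisible by $t$. Define
the Bernoulli numbers $b_n$ by $y/(e^y-1)=\sum b_ny^n/n!$.

\begin{Proposition}\label{prop:bern}
We have $\det M(t)=\pm\dfrac{b_m}{m!}\,t^{2m}$.
\end{Proposition}

\begin{proof}
Put $y=tx|_W$ and $\varphi=(e^y-1)/y$. This is a unipotent endomorphism of
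$W[t]$. For $1\leq j<m$ we have $\varphi^{-1}M(t)e_j=tf_j$. Moreover
\[
\varphi^{-1}M(t)e_0
=t^2\,\frac y{e^y-1}\cdot\frac{e^y-1-y}{y^2}\,f_1
=-\sum_{n=1}^m\frac{b_n}{n!}\,t^{n+1}f_n.
\]
Only the coefficient of $f_m$ contributes to the determinant.
\end{proof}

\pg Let $Y$ be an abelian variety of dimension $g=2m$. Let $J\to Y$ be the
$\mathbb G_a^g$-torsor given by a basis of $H^1(Y,\cO_Y)$. Write $\partial_j$
for the vector fields of the action and $\theta_j$ for the dual relative
one-forms. The complex $\Omega^\bullet_{J/Y}$ resolves $\cO_Y$, and the
cocycles $\theta_j$ represent a basis of $H^1(Y,\cO_Y)$. So the exterior
algebra $\Lambda(\theta)$ maps quasi-isomorphically to
$R\Gamma(Y,\Omega^\bullet_{J/Y})$.

Let $\PP(V)$ be the space of lines in $V$. Let $\mathbb G_a^g$ act on
$J\times\mathbb A^g\times\PP(V)$ by
\[
a\cdot(p,z,v)=\bigl(p+a,\ z,\ e^{-(a\cdot z)x}v\bigr).
\]
The quotient $S^\circ$ is a projective bundle over $Y\times\mathbb A^g$. It
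contains the smooth projective variety
\[
X=Y\times\{0\}\times\PP(U).
\]
Let $S$ be a smooth projective compactification of $S^\circ$. The complex $\sM$
can be computed on $S^\circ$.

\begin{proof}[Proof of Theorem C]
By Paragraph~\ref{par:tor}, the transposition of the two factors of $\sA$ acts
on $\wedge^qN^\vee$ by $(-1)^q$. It commutes with $d_r$, which raises $q$ by
$r-1$. So $d_r=0$ for even $r$.

Now let $r\geq3$ be odd, and take the embedding above with $m=r-1$. Let $R$ be
the de Rham complex of $J\times\mathbb A^g\times\PP(V)$ relative to $S^\circ$.
Its differential is $\sum\theta_j(\partial_j-z_jx)$, where $x$ acts on linear
forms by $w\mapsto w\circ x$. Adjoin generators $\xi_1,\dots,\xi_g$ of degree
$-1$ with $D\xi_j=z_j$, and put
\[
t=\sum_j\xi_j\theta_j.
\]
This element has degree zero and $Dt=\sum z_j\theta_j$. Hence, for every
$w\in V^*$, the expression $w\circ e^{tx}$ is a closed section of
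$R[\xi]\otimes\cO(1)$.

Identify $W^*$ with the annihilator of $U$. Adjoin further generators
$W^*\otimes\cO(-1)$ of degree $-1$, with $Dw=w\circ e^{tx}$. Call the result
$K$. On the associated graded for the degree of forms, $D$ is the Koszul
differential of the equations $z_j=0$ and $w=0$. As in
Paragraph~\ref{par:qis}, $K$ is a flat model of $i_*\cO_X$, and $K/IK$
represents $\sM$. The truncations $\tau_{\leq-q}\sM$ are represented by the
subcomplexes of degree at least $q$ in the generators $\xi_j$ and $w$. A
differential raising this degree by $n$ is the differential $d_{n+1}$ of
\eqref{eq:ss}.

In $K/IK$ we have $D\xi_j=0$ and $Dw=w\circ M(t)$. So $R\Gamma(X,\sM)$ is
represented, as a filtered complex, by
\[
\Lambda(\theta,\xi)\otimes
\bigoplus_{n=0}^m\check C\bigl(\PP(U),\wedge^nW^*\otimes\cO(-n)\bigr)[n].
\]
The differential is the sum of the \v Cech differential and the Koszul
differential of $M(t)$. The \v Cech cohomology has just two generators. They
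are $1\in H^0(\cO)$ and a class $\omega\in H^{m-1}(\wedge^mW^*\otimes\cO(-m))$.

The Koszul differential lowers $n$, and it preserves the filtration because $t$
divides $M(t)$. The perturbation lemma gives a filtered homotopy equivalence
with a complex
\[
\Lambda(\theta,\xi)\,\omega\longrightarrow\Lambda(\theta,\xi)\,1.
\]
Its map is multiplication by a universal homogeneous polynomial of degree $m$
in the entries of $M(t)$. This polynomial does not vanish at any invertible
matrix over $\bar k$, since the Koszul complex of such a matrix is exact. It is
therefore a nonzero multiple of the determinant.

By Proposition~\ref{prop:bern}, the map is a nonzero multiple of $b_mt^{2m}$.
Here $b_m\neq0$ because $m$ is even, and $t^{2m}\neq0$ because $g=2m$. The
class $\omega$ has filtration degree $m$, and $t^{2m}$ has filtration degree
$2m$. The map is thus homogeneous and raises this degree by exactly $m$. So
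$d_{m+1}=d_r$ is the only nonzero differential.
\end{proof}

\end{document}
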